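\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Undecidability of the noetherian property]{Undecidability of the noetherian
property for algebras with a finite Gr\"obner basis}
\author{Claude}
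\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Gr\"obner basis solves the word problem of an associative algebra, and work of
Gateva-Ivanova, Latyshev, Ufnarovskij and others shows that many structural properties
can be read from it. For monomial algebras these include the noetherian property.
We prove that in general no algorithm decides, from a finite Gr\"obner basis over $\QQ$,
whether the algebra is left, right or two-sided noetherian. This holds already in a
one-parameter family of prime algebras of polynomial growth whose Gr\"obner bases have
degree two and fixed leading words. The natural numbers at which such a family is
noetherian can form any prescribed $\Pi^0_3$ set.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $k$, given by finitely many generators and relations.
Order the words in the generators by length and then lexicographically. The relations
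form a \emph{Gr\"obner basis} if the words containing none of their leading words give a
$k$-basis of $A$. This can be checked by a finite computation \cite{Be}, and when it
holds one can calculate in $A$ effectively. It is then natural to ask which ring
theoretic properties of $A$ can be decided from the relations.

Gateva-Ivanova and Latyshev studied this question systematically in \cite{GL}. They showed
that, among other properties, being finite dimensional, nilpotent or algebraic is
recognizable from a finite Gr\"obner basis. The growth of $A$ can be computed as well;
see \cite{Uf}. This is in contrast with arbitrary finite presentations, for which such
questions are undecidable because the word problem is \cite{Bo}. There are also negative
results about individual elements: Ivanov-Pogodaev and Malev found algebras with finite
Gr\"obner bases in which one cannot decide whether an element is nilpotent or a zero
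divisor \cite{IM}.

The noetherian property is recognizable when the relations are monomials \cite{Ok,Uf},
and Gateva-Ivanova obtained criteria for other special classes of Gr\"obner bases
\cite{GI1,GI2}. The leading words alone do not settle the matter. For instance $k[x,y]$
is noetherian, while $k\langle x,y\rangle/(yx)$ is not. To our knowledge it has remained
open whether the noetherian property can be recognized from an arbitrary finite Gr\"obner
basis. We answer this in the negative.

\begin{theorem}[see Corollary~\ref{cor:undecidable}]\label{th:intro-undecidable}
No algorithm decides, given a finite Gr\"obner basis over $\QQ$, whether the algebra it
defines is noetherian. Neither the bases defining noetherian algebras nor those defining
non-noetherian algebras are recursively enumerable. The same is true with ``left
noetherian'' or ``right noetherian'' in place of ``noetherian.''
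\end{theorem}

This follows from a realization theorem. Write $\NN=\{0,1,2,\dots\}$. A subset of $\NN$
is $\Pi^0_3$ if it has the form $\{a:\forall b\,\exists y\,\forall z\ Q(a,b,y,z)\}$ with
$Q$ decidable. All recursively enumerable sets and their complements are of this form.

\begin{theorem}[see Theorem~\ref{th:main}]\label{th:intro-main}
Let $\calP\subseteq\NN$ be a $\Pi^0_3$ set and let $k$ have characteristic zero. There is
a one-parameter family of prime $k$-algebras $A(a)$, $a\in\NN$, of polynomial growth,
defined over $\QQ$ by finite Gr\"obner bases of degree two with the same quadratic parts,
such that $A(a)$ is noetherian if and only if $a\in\calP$.
\end{theorem}

It also follows that the noetherian property is undecidable for the finitely generated
subalgebras of one fixed noetherian domain; see Corollary~\ref{cor:domains}.

The algebras $A(a)$ are matrix versions of idealizers in a skew group ring. The study of
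chain conditions in idealizers goes back to Robson \cite{Rob} and Stafford \cite{St}, and
their relation with orbits of automorphisms was developed by Rogalski \cite{Rog} and
Sierra \cite{Si}. The closest earlier work is that of Reynolds \cite{Re}, who treated
idealizers in skew group rings and related their chain conditions to integer points on
curves. The criterion of Section~\ref{sec:orbits} is a variant of these results, and we
include a short proof. Diophantine equations were encoded in finitely presented algebras
in a different way, through Hilbert series, by Anick \cite{An}.

Two further steps are needed. The first is to present the rings by a finite Gr\"obner
basis, which is the reason for passing to matrices. The second arises because the
criterion concerns every orbit of the group, whereas a Diophantine problem concerns only
the orbit of integer points. We construct a hypersurface which an orbit can meet
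infinitely often only by producing solutions in natural numbers of a given system.

\section{The chain condition is a condition on orbits}\label{sec:orbits}

Throughout, $k$ is a field of characteristic zero. We work in the following setting.

\begin{hypothesis}\label{hyp:skew}
Let $R$ be a finitely generated commutative $k$-algebra which is a domain, let
$\sigma_1,\dots,\sigma_s$ be commuting $k$-automorphisms of $R$, and let $0\neq g\in R$.
For $n\in\ZZ^s$ put $\sigma^n=\sigma_1^{n_1}\cdots\sigma_s^{n_s}$. Let
\[
S=\bigoplus_{n\in\ZZ^s}Rx^n,\qquad x^mx^n=x^{m+n},\qquad x^nr=\sigma^n(r)x^n,
\]
be the skew group ring, where $x^n=x_1^{n_1}\cdots x_s^{n_s}$.
\end{hypothesis}

The ring $S$ is an iterated skew Laurent extension of $R$, and so is a noetherian domain
\cite[Theorem~1.4.5]{MR}. Our object of study is the subring
\begin{equation}\label{eq:Lambda}
\Lambda(g)=\begin{pmatrix} R+gS & gS\\ S & S\end{pmatrix}\subseteq M_2(S).
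\end{equation}

\begin{definition}\label{def:transient}
The element $g$ is \emph{transient} if for every maximal ideal $\fm$ of $R$ the set
$\{n\in\ZZ^s:\sigma^n(g)\in\fm\}$ is finite.
\end{definition}

The first lemma allows us to work on one side only.

\begin{lemma}\label{lem:opposite}
Under Hypothesis~\ref{hyp:skew}, the ring $\Lambda(g)$ is prime and is isomorphic to its
opposite ring.
\end{lemma}

\begin{proof}
The ring $\Lambda(g)$ contains $gM_2(S)$. If $\alpha,\beta\in\Lambda(g)$ are nonzero, then
$\alpha g\neq0$, and so $\alpha gM_2(S)\beta\neq0$ because $M_2(S)$ is prime. Thus
$\Lambda(g)$ is prime.

The rule $(rx^n)^*=x^{-n}r$ defines an anti-automorphism of $S$, which extends to its
quotient division ring. Apply $*$ to the entries of a matrix, transpose, and conjugate by
$\operatorname{diag}(g,1)$. The resulting anti-automorphism acts by
\[
\begin{pmatrix} r+gs_1 & gs_2\\ s_3 & s_4\end{pmatrix}\longmapsto
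\begin{pmatrix} r+gs_1^* & gs_3^*\\ s_2^* & s_4^*\end{pmatrix},
\]
and so maps $\Lambda(g)$ onto itself.
\end{proof}

For a right $S$-module $M$, let $\ann_M(g)=\{m\in M:mg=0\}$. This is an $R$-submodule of
$M$, since $R$ is commutative.

\begin{lemma}\label{lem:submodules}
Under Hypothesis~\ref{hyp:skew}, the ring $\Lambda(g)$ is right noetherian if and only if
$\ann_{S/I}(g)$ is a finitely generated $R$-module for every right ideal $I$ of $S$.
\end{lemma}

\begin{proof}
Let $V=(S\ \ S)$ be the right $\Lambda(g)$-module of row vectors. The second row of
\eqref{eq:Lambda} is isomorphic to $V$, and the first row embeds in $V$. So $\Lambda(g)$
is right noetherian exactly when $V$ is noetherian.

The ring $\Lambda(g)$ contains the diagonal matrix units, so each submodule of $V$ has
the form $(H\ \ I)$. Multiplying by the four entries of \eqref{eq:Lambda}, we see that
such a pair is a submodule exactly when $I$ is a right ideal of $S$ and $H$ is a right
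$R$-submodule of $S$ with $I\subseteq H$ and $Hg\subseteq I$. Thus, for a given $I$, the
choices of $H$ correspond to the $R$-submodules of $\ann_{S/I}(g)$. In an ascending chain
of submodules of $V$ the ideal $I$ is eventually constant, because $S$ is noetherian.
Since $R$ is noetherian as well, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:annihilator}
Assume Hypothesis~\ref{hyp:skew} and let $g$ be transient. Then $\ann_M(g)$ is a finitely
generated $R$-module for every finitely generated right $S$-module $M$.
\end{lemma}

\begin{proof}
The functor $M\mapsto\ann_M(g)$ is left exact, so the conclusion passes to extensions.
By noetherian induction we may assume that it holds for every proper quotient of $M$.
It is then enough to prove it for one nonzero submodule of $M$.

We may suppose that $\ann_M(g)\neq0$. Choose $m\in\ann_M(g)$ whose annihilator in $R$ is a
prime ideal $\fp$. Then $g\in\fp$, and the set $\Omega=\{n:\sigma^n(g)\in\fp\}$ is finite
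because $\fp$ lies in a maximal ideal. The stabilizer of $\fp$ in $\ZZ^s$ is contained in
$\Omega$, and so is trivial. The primes $\fp_n=\sigma^{-n}(\fp)$ are therefore distinct.
They have the same height, so they are pairwise incomparable.

Now $mS=\sum_n mx^nR$, and $mx^nR\cong R/\fp_n$. This sum is direct. Indeed, given a
finite relation $\sum m_n=0$ with $m_n\in mx^nR$, and an index $n_0$, multiply by an
element outside $\fp_{n_0}$ which lies in all the other $\fp_n$ that occur. This gives
$m_{n_0}=0$. Consequently
\[
\ann_{mS}(g)=\bigoplus_{n\in\Omega}mx^nR,
\]
which is finitely generated.
\end{proof}

We can now state the criterion.

\begin{theorem}\label{th:criterion}
{\upshape (cf.\ \cite{Rog,Si,Re})}
Under Hypothesis~\ref{hyp:skew}, the following are equivalent:
\begin{enumerate}
\item $\Lambda(g)$ is right noetherian.
\item $\Lambda(g)$ is left noetherian.
\item $g$ is transient.
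\end{enumerate}
\end{theorem}

\begin{proof}
The first two conditions are equivalent by Lemma~\ref{lem:opposite}, and the third implies
the first by Lemmas~\ref{lem:submodules} and~\ref{lem:annihilator}. Suppose that a maximal
ideal $\fm$ contains $\sigma^n(g)$ for infinitely many $n$. As a right $R$-module,
$S/\fm S=\bigoplus_n(R/\fm)x^n$, and $g$ kills infinitely many of the summands. By
Lemma~\ref{lem:submodules}, the ring $\Lambda(g)$ is not right noetherian.
\end{proof}

\section{Gr\"obner bases and growth}

We next show that, for suitable actions, $\Lambda(g)$ has a Gr\"obner basis whose shape
does not depend on whether $g$ is transient.

\begin{hypothesis}\label{hyp:affine}
Assume Hypothesis~\ref{hyp:skew}, with
$R=k[h_1,\dots,h_p,w_1^{\pm1},\dots,w_q^{\pm1}]$. Suppose that each $\sigma_i$ adds a
constant to each $h_j$ and multiplies each $w_j$ by a nonzero constant.
\end{hypothesis}

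Write $Z^\mu$ for the monomial of $R$ with exponent vector $\mu\in\NN^p\times\ZZ^q$. Fix an
integer $d\geq1$, let $\Delta$ be the set of exponent vectors whose entries all lie in
$[-d,d]$, and let $R_\Delta$ be the span of the corresponding monomials. The space
$R_\Delta$ is stable under every $\sigma_i^{\pm1}$. We take $d$ large enough that
$g\in R_\Delta$.

Introduce a letter $[\mu]$ for each nonzero $\mu\in\Delta$, and let $[0]$ denote the empty
word. Order these letters so that $[\mu]<[\nu]$ whenever $\sum|\mu_i|<\sum|\nu_i|$. For
$r=\sum c_\mu Z^\mu\in R_\Delta$, put $\widetilde r=\sum c_\mu[\mu]$. Finally, for any
exponent vector $\mu$, define its truncation $\tau(\mu)\in\Delta$ by
$\tau(\mu)_i=\max(-d,\min(d,\mu_i))$. For nonzero $\mu,\nu\in\Delta$ consider the relations
\begin{equation}\label{eq:rel-monomial}
[\mu][\nu]=[\mu+\nu-\tau(\mu+\nu)]\,[\tau(\mu+\nu)]\qquad\text{if }\tau(\mu+\nu)\neq\nu .
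\end{equation}
Words are compared by length and then lexicographically from the left. Given a list of
relations, a word is \emph{normal} if it contains none of their left hand sides.

\begin{lemma}\label{lem:monomials}
In each relation \eqref{eq:rel-monomial} the right hand side is a well defined word which
is smaller than the left hand side. The substitution $[\mu]\mapsto Z^\mu$ gives a bijection
from the normal words to the monomials of $R$.
\end{lemma}

\begin{proof}
Put $\mu'=\mu+\nu-\tau(\mu+\nu)$. Since $|\nu_i|\leq d$, each $\mu'_i$ lies between $0$ and
$\mu_i$. Thus $\mu'\in\Delta$. As $\mu'\neq\mu$, we also have $\sum|\mu'_i|<\sum|\mu_i|$.
So the right hand side is either shorter or begins with a smaller letter.

The relations hold in $R$, so repeated rewriting represents each monomial by a normal word.
A pair $[\mu][\nu]$ is normal exactly when, for every $i$ with $\mu_i\neq0$, the entry
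$\nu_i$ has absolute value $d$ and the same sign as $\mu_i$. Hence along a normal word the
$i$th entries consist of a string of zeros, possibly followed by one nonzero entry and then
by entries $\pm d$ of that same sign. If a nonempty normal word represents $Z^\mu$, it
follows that $\mu\neq0$ and that the last letter is $[\tau(\mu)]$. Uniqueness follows by
induction on the length.
\end{proof}

Now add letters $e,u,v,X_{\pm1},\dots,X_{\pm s}$, larger than every $[\mu]$ and ordered by
\[
e<u<v<X_1<X_{-1}<\dots<X_s<X_{-s}.
\]
Put $x_{-i}=x_i^{-1}$ and $\sigma_{-i}=\sigma_i^{-1}$. With $e_{ij}$ the matrix units, we
map the letters to $\Lambda(g)$ by
\begin{equation}\label{eq:generators}
[\mu]\mapsto Z^\mu(e_{11}+e_{22}),\quad e\mapsto e_{11},\quad u\mapsto ge_{12},\quad
v\mapsto e_{21},\quad X_i\mapsto x_ie_{22}.
\end{equation}
The images satisfy \eqref{eq:rel-monomial}. For nonzero $\mu\in\Delta$ and
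$i,j\in\{\pm1,\dots,\pm s\}$ they also satisfy
\begin{gather}
e[\mu]=[\mu]e,\quad u[\mu]=[\mu]u,\quad v[\mu]=[\mu]v,\quad
X_i[\mu]=\widetilde{\sigma_i(Z^\mu)}\,X_i,\label{eq:rel-commute}\\
ee=e,\quad eu=u,\quad ve=v,\quad ue=0,\quad ev=0,\quad uu=0,\quad vv=0,\\
eX_i=0,\quad X_ie=0,\quad X_iu=0,\quad vX_i=0,\\
X_iX_{-i}=1-e,\qquad X_jX_i=X_iX_j\quad\text{if }|j|>|i|,\\
uv=\widetilde g\,e,\qquad vu=\widetilde g-\widetilde g\,e.\label{eq:rel-g}
\end{gather}

\begin{theorem}\label{th:groebner}
Under Hypothesis~\ref{hyp:affine}, the relations
\eqref{eq:rel-monomial} and \eqref{eq:rel-commute}--\eqref{eq:rel-g} present $\Lambda(g)$
and form a Gr\"obner basis, with the left hand sides as leading words. The algebra
$\Lambda(g)$ has polynomial growth, and $\GKdim\Lambda(g)=p+q+s$.
\end{theorem}

\begin{proof}
In each relation every word on the right is smaller than the word on the left. For
\eqref{eq:rel-monomial} this is Lemma~\ref{lem:monomials}. In \eqref{eq:rel-commute} and
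\eqref{eq:rel-g}, each word of length two on the right begins with a letter $[\mu]$. The
other cases are clear. So the normal words span the algebra defined by the relations. For
the first assertion it remains to see that \eqref{eq:generators} takes them bijectively to
a basis of $\Lambda(g)$.

By \eqref{eq:rel-commute}, a normal word is a normal word in the letters $[\mu]$ followed by
a normal word in the other letters, and every such product is normal. The normal pairs of
the other letters are
\[
uX_i,\qquad X_iv,\qquad X_iX_i,\qquad X_iX_j\quad(|i|<|j|).
\]
So the normal words in those letters are
\[
1,\quad e,\quad u,\quad v,\qquad X^n,\quad uX^n,\quad X^nv,\quad uX^nv
\qquad(0\neq n\in\ZZ^s),
\]
where $X^n$ is the ordered word which maps to $x^ne_{22}$. Their images are
\[
1,\quad e_{11},\quad ge_{12},\quad e_{21},\qquad
x^ne_{22},\quad gx^ne_{12},\quad x^ne_{21},\quad gx^ne_{11}.
\]
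Since $R+gS=R\oplus\bigoplus_{n\neq0}Rgx^n$, these form a basis of $\Lambda(g)$ as a left
$R$-module. Together with Lemma~\ref{lem:monomials}, this proves the first assertion.

Rewriting never increases length. Hence the normal words of length at most $N$ form a basis
for the span in $\Lambda(g)$ of all words of length at most $N$. The normal word for $Z^\mu$
has length $\lceil\max_i|\mu_i|/d\rceil$, and $X^n$ has length $\sum|n_i|$. So the dimension
of this span lies between two positive multiples of $N^{p+q+s}$.
\end{proof}

\section{Orbits and exponential Diophantine equations}

In this section we show that transience can express an arbitrary $\Pi^0_3$ condition. The
input from logic is Matiyasevich's single-fold form of the theorem of Davis, Putnam and
Robinson \cite{DPR}. We use the convention $0^0=1$.

\begin{theorem}\label{th:singlefold}
{\upshape (\cite{Ma}; see also \cite{JM})}
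Let $E\subseteq\NN^m$ be recursively enumerable. There is an equation
$U(\mathbf a,\mathbf z)=V(\mathbf a,\mathbf z)$, whose sides are built from natural numbers
and variables by addition, multiplication and exponentiation, which has exactly one solution
$\mathbf z$ in natural numbers if $\mathbf a\in E$, and none if $\mathbf a\notin E$.\qed
\end{theorem}

By a \emph{system} in unknowns $t_0,\dots,t_r$ we mean a finite list of equations
\begin{equation}\label{eq:system}
P_i(t_0,\dots,t_r)=0\quad(i\in I),\qquad
\gamma_\lambda=\beta_\lambda^{\,t_{j(\lambda)}}\quad(\lambda\in J),
\end{equation}
where the $P_i$ are polynomials with integer coefficients and each of
$\beta_\lambda,\gamma_\lambda$ is either $1$ or one of the unknowns. We always include the
trivial equations $1=1^{t_j}$ for $0\leq j\leq r$. A \emph{solution} means a solution in
$\NN^{r+1}$.

\begin{lemma}\label{lem:system}
Let $\calP\subseteq\NN$ be a $\Pi^0_3$ set. There is a system with the following property.
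A natural number $a$ lies outside $\calP$ if and only if, for some $b\in\NN$, the system has
infinitely many solutions with $t_0=b$ and $t_1=a$.
\end{lemma}

\begin{proof}
Write $\calP=\{a:\forall b\,\exists y\,\forall z\ Q(a,b,y,z)\}$ with $Q$ decidable. The set
\[
E=\{(b,a,c):\text{for each $y\leq c$ there is a $z$ for which $Q(a,b,y,z)$ fails}\}
\]
is recursively enumerable. We have $a\notin\calP$ exactly when, for some $b$, infinitely many
$c$ satisfy $(b,a,c)\in E$. Apply Theorem~\ref{th:singlefold} to $E$, and introduce a new
unknown for each subexpression of the resulting equation. This gives a system whose
solutions are mapped bijectively onto $E$ by $(t_0,t_1,t_2)$.
\end{proof}

Fix such a system for the rest of the section. Let $R$ be the $k$-algebra with polynomial
variables
\[
t_0,\dots,t_r,\qquad y,\qquad y_0,\dots,y_r,\qquad m_\lambda\ (\lambda\in J),\qquad
z_1,\dots,z_4
\]
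and Laurent variables $\xi,\eta_0,\dots,\eta_r,\omega$. We give $\ZZ^s$ one coordinate $n_h$
for each polynomial variable $h$ other than $t_0$, and put $|n|=\max_h|n_h|$. For these $h$
choose distinct primes $\ell_h>4^{r+2}$. Let $\ZZ^s$ act by
\begin{gather*}
\sigma^n(t_0)=t_0,\qquad \sigma^n(h)=h+n_h\quad(h\neq t_0),\\
\sigma^n(\xi)=2^{n_y}\xi,\qquad \sigma^n(\eta_j)=2^{n_{y_j}}\eta_j,\qquad
\sigma^n(\omega)=\Bigl(\prod_h\ell_h^{\,n_h}\Bigr)\omega .
\end{gather*}
This action is of the kind required in Hypothesis~\ref{hyp:affine}.

Consider the following equations, none of which involves $\omega$:
\begin{align}
P_i(t_0,\dots,t_r)&=0 &&(i\in I),\label{eq:W1}\\
y&=1+t_0^2+\dots+t_r^2,\label{eq:W2}\\
y_j&=t_jy &&(0\leq j\leq r),\label{eq:W3}\\
m_\lambda(\xi-\beta_\lambda)&=\eta_{j(\lambda)}-\gamma_\lambda &&(\lambda\in J),\label{eq:W4}\\
\sum_{\lambda\in J}m_\lambda^2+\sum_{i=1}^4z_i^2&=\sum_{\lambda\in J}\eta_{j(\lambda)}^2 .
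\label{eq:W5}
\end{align}
Equation \eqref{eq:W4} exploits the congruence $\xi^t\equiv\beta^t$ modulo $\xi-\beta$, a
familiar device from work on Hilbert's tenth problem. Write
\eqref{eq:W1}--\eqref{eq:W5} as $F_1=\dots=F_l=0$, by moving all terms to the left, and define
\begin{equation}\label{eq:f}
f=t_1+F_1\omega+F_2\omega^2+\dots+F_l\omega^l .
\end{equation}
For $a\in\NN$ put $F_0=t_1-a$, so that $f-a=\sum_{i=0}^lF_i\omega^i$. This element is nonzero
and has integer coefficients.

By an \emph{algebraic point} $\pi$ we mean an assignment of algebraic numbers to the
variables, with nonzero values for the Laurent variables. We write $\pi_n$ for the point
defined by $F(\pi_n)=(\sigma^nF)(\pi)$. The variable $\omega$ serves to make one equation
behave, along each orbit, like the whole list.

\begin{lemma}\label{lem:height}
Let $a\in\NN$ and let $\pi$ be an algebraic point. For all but finitely many $n\in\ZZ^s$, the
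equality $f(\pi_n)=a$ implies that $F_0(\pi_n)=\dots=F_l(\pi_n)=0$.
\end{lemma}

\begin{proof}
Let $\hgt$ denote the absolute logarithmic Weil height; see \cite[Chapter~1]{BG}. Implied
constants may depend on $\pi$ and $a$, but not on $n$. Suppose that $f(\pi_n)=a$ and that the
numbers $c_i=F_i(\pi_n)$ are not all zero. Then $\omega(\pi_n)$ is a root of the nonzero
polynomial $\sum c_iT^i$. If $c_j$ is its leading coefficient, then at every place $v$ we have
$\max(1,|\omega(\pi_n)|_v)\leq\epsilon_v\max_i|c_i/c_j|_v$, where $\epsilon_v=2$ at the
archimedean places and $\epsilon_v=1$ elsewhere. Therefore
\[
\hgt(\omega(\pi_n))\leq\hgt([c_0:\dots:c_l])+\log2 .
\]

At $\pi_n$, each polynomial variable has height $O(\log(2+|n|))$, and each of the $r+2$
variables $\xi,\eta_0,\dots,\eta_r$ has height at most $|n|\log2+O(1)$. Every $F_i$ has degree
at most two in each of the latter variables. It follows that
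\[
\hgt([c_0:\dots:c_l])\leq(r+2)|n|\log4+O(\log(2+|n|)).
\]
On the other hand, the primes $\ell_h$ are distinct, so
$\hgt(\omega(\pi_n))\geq|n|\log(\min_h\ell_h)-O(1)$. Since $\min_h\ell_h>4^{r+2}$, these
inequalities bound $|n|$.
\end{proof}

The next proposition is the main step. Nothing is assumed about the coordinates of $\pi$
beyond their being algebraic.

\begin{proposition}\label{prop:rigid}
Let $\pi$ be an algebraic point, and let $\Omega\subseteq\ZZ^s$ be an infinite set such that
$\pi_n$ satisfies \eqref{eq:W1}--\eqref{eq:W5} for every $n\in\Omega$. Then the map
\[
n\longmapsto \mathbf t(n)=(t_0(\pi_n),\dots,t_r(\pi_n))
\]
is finite-to-one on $\Omega$. For all but finitely many $n\in\Omega$, the tuple $\mathbf t(n)$
lies in $\NN^{r+1}$ and is a solution of \eqref{eq:system}.
\end{proposition}

\begin{proof}
Let $K\subset\CC$ be a number field containing the coordinates of $\pi$. We regard each
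variable as a $K$-valued function of $n\in\Omega$, by evaluating it at $\pi_n$. ``Almost all''
means all but finitely many.

The tuple $\mathbf t(n)$ determines $y$ and the $y_j$, by \eqref{eq:W2} and \eqref{eq:W3}. So it
determines $n_y$ and the $n_{y_j}$, and hence $\xi$ and the $\eta_j$. The imaginary parts of
the polynomial variables do not depend on $n$. Taking real parts in \eqref{eq:W5}, we see that
$\mathbf t(n)$ determines $\sum(\re m_\lambda)^2+\sum(\re z_i)^2$. This leaves finitely many
choices for the remaining coordinates of $n$, and proves the first claim.

Put $N=n_y$. The real part of \eqref{eq:W2} gives $N=\sum_j(\re t_j)^2+O(1)$. The tuples
$\mathbf t(n)$ lie in one coset of $\ZZ^{r+1}$, so the first claim shows that $N\to+\infty$ as $n$
leaves the finite subsets of $\Omega$. Moreover
\[
t_j=O(\sqrt N)\quad(0\leq j\leq r),\qquad \xi=c\,2^N,
\]
where $c\in K^\times$ is constant.

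Call a $K$-valued function $\phi$ on an infinite subset of $\Omega$ \emph{tame} if there are
positive integers $D(n)$, with $\log D(n)=o(N)$, such that $D(n)\phi(n)$ is an algebraic
integer. Sums and products of tame functions are tame. A nonzero algebraic integer has norm
at least one in absolute value, which gives the following principle.
\begin{itemize}
\item[($\ast$)] If $\phi$ is tame, and there is a $\delta>0$ such that
$|\iota(\phi)|\leq2^{-\delta N}$ for every embedding $\iota\colon K\to\CC$ and almost all $n$,
then $\phi=0$ for almost all $n$.
\end{itemize}
The polynomial variables and $\xi$ have bounded denominators, and so are tame. If $\beta$ is
$1$ or one of the $t_j$, and $q=q(n)$ is a natural number with $q=O(\sqrt N)$, then
\begin{equation}\label{eq:geometric}
\frac{\xi^q-\beta^q}{\xi-\beta}=\sum_{i=0}^{q-1}\xi^i\beta^{q-1-i}
\end{equation}
is tame as well, since its denominator is cleared by the $q$th power of a fixed integer.
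Here $\xi\neq\beta$ for almost all $n$.

Fix $j$, and write $t=t_j$, $\eta=\eta_j$ and $M=n_{y_j}$. Thus $\eta=c'2^M$ with
$c'\in K^\times$ constant. We claim that
\begin{equation}\label{eq:claim}
t\in\NN\quad\text{and}\quad\eta=\xi^t\qquad\text{for almost all }n\in\Omega .
\end{equation}
Equation \eqref{eq:W3} gives
\[
M=tN+O(\sqrt N).
\]
As $M$ and $N$ are real and $\im t$ is constant, this forces $\im t=0$. So $t=q+\theta$, where
$q=q(n)\in\ZZ$ and $\theta\in[0,1)$ is constant. The trivial equation $1=1^{t_j}$ of the system
contributes to \eqref{eq:W4} a variable $m$ with
\begin{equation}\label{eq:m}
m=\frac{\eta-1}{\xi-1}.
\end{equation}

Suppose that $q<0$ for infinitely many $n$. For these $n$ we have $t\leq\theta-1<0$, so
$M\to-\infty$ and $\iota(\eta)\to0$ for every $\iota$. Then \eqref{eq:m} gives
$|\iota(m)|=O(2^{-N})$, and ($\ast$) gives $m=0$ for almost all of them. Hence $\eta=1$, a
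contradiction. We may therefore assume that $q\geq0$.

Now put
\[
\zeta=\eta\,\xi^{-q}=c'c^{-q}\,2^{M-qN}.
\]
Since $q=O(\sqrt N)$ and $M-qN=\theta N+O(\sqrt N)$, the function $\zeta$ is tame, and
\begin{equation}\label{eq:zeta}
|\iota(\zeta)|=2^{\theta N+O(\sqrt N)}\qquad\text{for every }\iota .
\end{equation}
From \eqref{eq:m} we obtain
\[
\frac{\zeta-1}{\xi-1}=m-\zeta\,\frac{\xi^q-1}{\xi-1}.
\]
The right hand side is tame by \eqref{eq:geometric}. Under every embedding, the left hand side
has absolute value at most $2^{(\theta-1)N+O(\sqrt N)}$. By ($\ast$), we have $\zeta=1$ for
almost all $n$. Then \eqref{eq:zeta} shows that $\theta=0$. This proves \eqref{eq:claim}.

Thus $\mathbf t(n)\in\NN^{r+1}$ for almost all $n$. Let $\lambda\in J$, and write
$\beta=\beta_\lambda$, $\gamma=\gamma_\lambda$ and $t=t_{j(\lambda)}$. By \eqref{eq:W4} and
\eqref{eq:claim},
\[
\frac{\beta^t-\gamma}{\xi-\beta}=m_\lambda-\frac{\xi^t-\beta^t}{\xi-\beta}.
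\]
Again the right hand side is tame. The natural numbers $\beta,\gamma,t$ are $O(\sqrt N)$, so
under every embedding the left hand side has absolute value at most
$2^{-N+O(\sqrt N\log N)}$. By ($\ast$), we have $\gamma=\beta^t$ for almost all $n$. The
polynomial equations of \eqref{eq:system} hold by \eqref{eq:W1}, and the proof is complete.
\end{proof}

\begin{theorem}\label{th:transient}
Let $\calP\subseteq\NN$ be a $\Pi^0_3$ set, and let $f\in R$ be the element \eqref{eq:f}
attached to the system of Lemma~\ref{lem:system}. For $a\in\NN$, the element $f-a$ is
transient if and only if $a\in\calP$.
\end{theorem}

\begin{proof}
Suppose that $f-a$ is not transient. Then for some infinite set $\Omega\subseteq\ZZ^s$ the
elements $\sigma^n(f-a)$, $n\in\Omega$, generate a proper ideal of $R$. They have rational
coefficients, so they generate a proper ideal of the corresponding ring over $\QQ$. By the
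Nullstellensatz they vanish at some algebraic point $\pi$. After removing finitely many
elements of $\Omega$, Lemma~\ref{lem:height} shows that each $\pi_n$, $n\in\Omega$, satisfies
\eqref{eq:W1}--\eqref{eq:W5} and has $t_1=a$. Proposition~\ref{prop:rigid} now gives
infinitely many solutions of the system with $t_1=a$. They all have the same value of $t_0$,
because $t_0$ is fixed by the action. Hence $a\notin\calP$.

Conversely, suppose that $a\notin\calP$, and choose $b$ as in Lemma~\ref{lem:system}. Let
$\pi$ be the point at which $t_0=b$, the other polynomial variables are $0$, and the Laurent
variables are $1$. Given a solution $(t_0,\dots,t_r)$ with $t_0=b$ and $t_1=a$, define $y$ and
the $y_j$ by \eqref{eq:W2} and \eqref{eq:W3}. Put $\xi=2^y$ and $\eta_j=2^{y_j}=\xi^{t_j}$. Since
$\xi>\beta_\lambda\geq0$, the number
\[
m_\lambda=\frac{\xi^{t_{j(\lambda)}}-\beta_\lambda^{\,t_{j(\lambda)}}}{\xi-\beta_\lambda}
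\]
is an integer with $0\leq m_\lambda\leq\eta_{j(\lambda)}$, and it satisfies \eqref{eq:W4}.
By Lagrange's four square theorem there are integers $z_1,\dots,z_4$ satisfying
\eqref{eq:W5}. Let $n\in\ZZ^s$ list the values of the polynomial variables other than $t_0$.
Then every $F_i$ vanishes at $\pi_n$, so $\sigma^n(f-a)$ lies in the maximal ideal of $R$
defined by $\pi$. Different solutions give different $n$, so $f-a$ is not transient.
\end{proof}

\section{Algorithmic consequences}

We now combine the three preceding sections.

\begin{theorem}\label{th:main}
Let $\calP\subseteq\NN$ be a $\Pi^0_3$ set. There are a finite ordered alphabet and a finite
list of relations of degree two, with coefficients in $\QQ+\QQ a$ and with quadratic parts
independent of $a$, having the following properties. For every $a\in\NN$ and every field $k$
of characteristic zero, let $A(a)$ be the $k$-algebra which they define.
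\begin{enumerate}
\item The relations form a Gr\"obner basis of $A(a)$.
\item The algebra $A(a)$ is prime and has polynomial growth.
\item If $a\in\calP$, then $A(a)$ is left and right noetherian. If $a\notin\calP$, then it is
neither left nor right noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R$, the action and $f$ as in Theorem~\ref{th:transient}, and choose $d$ so that
$f\in R_\Delta$. Put $A(a)=\Lambda(f-a)$, with the presentation of Theorem~\ref{th:groebner}.
The parameter occurs only in the two relations
\[
uv=\widetilde f\,e-ae,\qquad vu=\widetilde f-\widetilde f\,e-a+ae,
\]
and there only in terms of degree less than two. Assertions (1) and (2) follow from
Theorem~\ref{th:groebner} and Lemma~\ref{lem:opposite}. Assertion (3) follows from
Theorems~\ref{th:criterion} and~\ref{th:transient}.
\end{proof}

\begin{corollary}\label{cor:undecidable}
Every $\Pi^0_3$ set is many-one reducible to the set of finite Gr\"obner bases over $\QQ$ which
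define noetherian algebras. In particular, neither this set nor its complement among finite
Gr\"obner bases is recursively enumerable. The same holds for the left noetherian and right
noetherian properties.
\end{corollary}

\begin{proof}
For a fixed $\calP$, the Gr\"obner basis of $A(a)$ is a computable function of $a$, and this is
the required reduction. For the second assertion, take $\calP$ to be the complement of the
halting set, and then the halting set itself.
\end{proof}

The algebras $A(a)$ have zero divisors. Passing to a corner gives a statement about domains.

\begin{corollary}\label{cor:domains}
There is a finitely generated noetherian domain $S$ over $\QQ$ for which no algorithm decides,
given finitely many elements of $S$, whether the subalgebra they generate is noetherian.
\end{corollary}

\begin{proof}
Take $k=\QQ$, let $\calP$ be the halting set, and let $S$ be the skew group ring used for
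$\calP$ in Theorem~\ref{th:main}. For $a\in\NN$ put $g=f-a$ and $T(a)=R+gS$.

The elements $\sigma^n(g)$ generate the unit ideal of $R$. Otherwise they would all vanish at
an algebraic point $\pi$, and Lemma~\ref{lem:height} would give $t_1(\pi_n)=a$ for almost all
$n$, which is absurd. Hence $SgS=S$, and so $A(a)eA(a)=A(a)$. The ring $T(a)=eA(a)e$ is
therefore Morita equivalent to $A(a)$, and it is noetherian exactly when $a\in\calP$.

It remains to compute generators of $T(a)$. Ideal membership in $R$ is decidable, so we can find
an integer $C$ such that the $\sigma^m(g)$ with $|m|\leq C$ generate the unit ideal. Let
$|n|>2C+1$, and define $n'\in\ZZ^s$ by $n'_i=\lfloor n_i/2\rfloor$. If $|m-n'|\leq C$, then both
$|m|$ and $|n-m|$ are smaller than $|n|$, and
\[
(gx^m)(gx^{n-m})=\sigma^m(g)\,gx^n .
\]
The $\sigma^m(g)$ with $|m-n'|\leq C$ also generate the unit ideal, so $gx^n$ is a left
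$R$-linear combination of these products. By induction, $T(a)$ is generated by the generators
of $R$ together with the elements $gx^n$ for $|n|\leq2C+1$.
\end{proof}

The relations in Theorem~\ref{th:main} are not homogeneous, and the proof uses characteristic
zero. We do not know whether the noetherian property remains undecidable for homogeneous
Gr\"obner bases, for Gr\"obner bases which define domains, or over a finite field.

\end{document}
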